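\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[letterpaper,margin=1.18in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\rad}{\operatorname{rad}}

\title[A short proof that $abc$ implies Rudin's conjecture]
 {A Short Proof that the $abc$ Conjecture Implies Rudin's Conjecture on Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Kravatskiy's theorem that, under the $abc$
conjecture, only $O(\sqrt N)$ of any $N$ consecutive terms of a nonconstant
arithmetic progression can be squares. The proof uses only rational integers.
Four pairs of square terms with the same difference give an $abc$ triple
through the Pl\"ucker relation. Apart from the divisors of one small integer,
every prime in this triple divides the common difference and occurs to at
least the fourth power. Changing the signs of two square roots then bounds
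the radical of the common difference by a power of $N$, which is enough to
count the squares.
\end{abstract}
\maketitle

\section{Introduction}

Given integers $a$, $q\ne0$ and $N\ge1$, write $Q(N;q,a)$ for the number of
$n\in\{0,\ldots,N-1\}$ such that $a+qn$ is a square, and $Q(N)$ for its
largest value over all $a$ and $q$. Rudin \cite{Rudin} conjectured that
$Q(N)\ll\sqrt N$. No smaller order is possible, since
$Q(N;1,1)=\lfloor\sqrt N\rfloor$.

Let $\rad(n)$ denote the product of the distinct primes dividing $n$.
The $abc$ conjecture with parameter $\varepsilon>0$ states that, for some
constant $C_\varepsilon$, coprime positive integers with $U+V=W$ always
satisfy
\begin{equation}\label{eq:abc}
 W\le C_\varepsilon\,\rad(UVW)^{1+\varepsilon}.
\end{equation}
Taking this as a hypothesis, we reprove the following result.

\begin{theorem}[Kravatskiy \cite{Kravatskiy}]\label{thm:main}
Suppose that \eqref{eq:abc} is true for one value
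$\varepsilon\in(0,1/3)$. Then $Q(N)\ll_\varepsilon\sqrt N$.
\end{theorem}

Constants that depend on $\varepsilon$ may also depend on $C_\varepsilon$.
A remark after the proof sharpens the conclusion to
$Q(N)\le\sqrt{3N}+O_\varepsilon(N^{1/4})$. This is still short of the strong
form of Rudin's conjecture \cite{GJX}, which predicts the value
$Q(N;24,1)=\sqrt{8N/3}+O(1)$.

\medskip
\noindent\textbf{Related work.}
Without any hypothesis, $Q(N)\le N^{2/3+o(1)}$ by Bombieri, Granville and
Pintz \cite{BGP}, and $Q(N)\le N^{3/5+o(1)}$ by Bombieri and Zannier
\cite{BZ}. Bourgain and Demeter \cite{BD} showed that
$Q(N;q,a)\ll d(q)\sqrt N$, where $d$ is the divisor function. Novakovi\'c
\cite[Theorem~1.4]{Novakovic} noted that the bound $N^{1/2+o(1)}$ follows
when $q$ is at most a fixed power of $N$. Croot, Mao and Yip
\cite[Theorem~2.5]{CMY} used $abc$ to count $k$th powers in progressions
for $k\ge4$.

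\medskip
\noindent\textbf{Relation to earlier approaches.}
The outline goes back to Cilleruelo and Granville \cite[Section~5]{CG},
who worked under a conjecture about lattice points. They find an integer
that is a sum of two square terms in many ways, deduce that $q$ is small,
and count solutions of $x^2\equiv a\pmod q$. Along the way they sort the
square roots by their signs modulo the prime powers dividing $q$, as we do.
The way $abc$ enters is due to Kravatskiy \cite{Kravatskiy}: in a Pl\"ucker
relation, the primes that split four representations into two pairs produce
fourth powers. He starts from five representations $S=x_i^2+y_i^2$ and
studies the primes dividing $S$. This requires Gaussian gcds, a rounding of
valuations with error terms, size estimates for the gcds, and an inequality
for weighted cuts.

We use differences of squares in place of sums, and study the primes
dividing $q$. The single identity \eqref{eq:identity} then gives the
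valuations exactly, replacing the Gaussian factorization and the rounding.
The freedom to change the signs of the square roots replaces the fifth
representation, the size estimates and the cuts. Finally, whereas
\cite{Kravatskiy} bounds $q$, we bound only $\rad(q)$. This is all the final
count needs, and it lets us set the exceptional primes aside without
estimating their multiplicities.

\section{Four representations on a hyperbola}

Fix a progression of length $N$, and let $X$ be the set of positive integers
whose squares occur in it. There are at most $|X|+1$ square terms, so it
suffices to bound $m=|X|$, and we may take $m\ge2$.

Redefine $a$ as the least $x^2$ with $x\in X$, and $q>0$ as the gcd of the
numbers $x^2-a$. The new $q$ is a multiple of the old one, so each $x\in X$
satisfies $x^2=a+qn$ with an integer index $0\le n<N$. Next divide the
elements of $X$ by their gcd $g$, and divide $a$ and $q$ by $g^2$. This
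preserves the indices and makes $\gcd X=1$. A prime dividing $q$ and one
element of $X$ would divide every element, so
\begin{equation}\label{eq:coprime}
 \gcd(x,q)=1\qquad(x\in X).
\end{equation}

The indices of two distinct elements of $X$ differ by one of
$1,\ldots,N-1$. If no difference occurs more than three times, then
$\binom m2\le3(N-1)$, so $m\ll\sqrt N$ and we are done. Otherwise there are
$1\le h<N$, indices $n_1<n_2<n_3<n_4$, and $x_i,y_i\in X$ with
\begin{equation}\label{eq:hyperbola}
 y_i^2=a+qn_i,\qquad x_i^2-y_i^2=qh\qquad(1\le i\le4).
\end{equation}
The exceptional primes will be the divisors of
\[
 \Delta=2h\prod_{i<j}(n_j-n_i)\le2N^7.
\]

\section{Valuations of the minors}\label{sec:minors}

For $i<j$ let $D_{ij}=x_iy_j-x_jy_i$. Substituting $x_i^2=y_i^2+qh$ and
$x_j^2=y_j^2+qh$ gives
\begin{equation}\label{eq:identity}
 (x_iy_j-x_jy_i)(x_iy_j+x_jy_i)=qh(y_j^2-y_i^2)=q^2h(n_j-n_i).
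\end{equation}
Thus $D_{ij}\ne0$, and every prime factor of $D_{ij}$ divides $q\Delta$.

Let $p$ be a prime with $p\mid q$ and $p\nmid\Delta$, and put $e=v_p(q)$.
Then $p$ is odd, and $x_i^2\equiv y_i^2\not\equiv0\pmod p$ by
\eqref{eq:coprime} and \eqref{eq:hyperbola}. Hence
$x_i\equiv s_iy_i\pmod p$ for a unique sign $s_i=s_i(p)\in\{1,-1\}$.
Modulo $p$, the two factors on the left of \eqref{eq:identity} are
$(s_i-s_j)y_iy_j$ and $(s_i+s_j)y_iy_j$, so exactly one of them is divisible
by $p$. Their product has valuation $2e$. Therefore
\begin{equation}\label{eq:valuation}
 v_p(D_{ij})=
 \begin{cases}
  2e&\text{if }s_i=s_j,\\
  0&\text{if }s_i\ne s_j.
 \end{cases}
\end{equation}

\section{An $abc$ triple from four representations}\label{sec:triple}

The minors of any four plane vectors satisfy the Pl\"ucker relation
\[
 D_{12}D_{34}-D_{13}D_{24}+D_{14}D_{23}=0.
\]
Divide its three nonzero terms by their gcd. Their absolute values, suitably
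ordered, are then coprime positive integers with $U+V=W$.

For $p$ as in Section~\ref{sec:minors}, formula \eqref{eq:valuation} gives
the valuations of the three terms before the division, up to order:
\[
 \begin{array}{l|c}
  \text{signs }s_1,s_2,s_3,s_4&\text{valuations}\\ \hline
  \text{all four equal}&4e,\ 4e,\ 4e\\
  \text{exactly three equal}&2e,\ 2e,\ 2e\\
  \text{two of each sign}&4e,\ 0,\ 0
 \end{array}
\]
In the first two cases $p\nmid UVW$. In the third $p^4\mid UVW$, and we call
$p$ \emph{balanced}. If $P$ is the product of the balanced primes, it follows
that $P^4\mid UVW$ and $\rad(UVW)\le\Delta P$. By \eqref{eq:abc},
\[
 P^4\le UVW\le W^3\le C_\varepsilon^3(\Delta P)^{3+3\varepsilon}.
\]
Since $\varepsilon<1/3$, this yields
\begin{equation}\label{eq:P-bound}
 P\ll_\varepsilon\Delta^{4/(1-3\varepsilon)}.
\end{equation}

\section{Changes of sign}

Sections~\ref{sec:minors} and~\ref{sec:triple} did not use the positivity of
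the $x_i$. So \eqref{eq:P-bound} holds, with the same $\Delta$, for each of
the four choices $(\pm x_1,\pm x_2,x_3,x_4)$. Negating $x_i$ negates
$s_i(p)$. For any prime $p\mid q$ with $p\nmid\Delta$, one of the four
choices therefore gives $s_1=-s_3$ and $s_2=-s_4$, which makes $p$ balanced.
Hence $\rad(q)$ divides the product of $\Delta$ and the four values of $P$.
As $\Delta\le2N^7$, we conclude that
\begin{equation}\label{eq:radical}
 \rad(q)\ll_\varepsilon N^B,\qquad B=7+\frac{112}{1-3\varepsilon}.
\end{equation}

\section{Square roots modulo the common difference}

We finish with the count used in \cite{CG,Kravatskiy}. Let $\rho$ be the
number of residue classes $x$ modulo $q$ with $x^2\equiv a$. The set $X$ is
contained in these classes and in the interval $[\sqrt a,\sqrt{a+qN}]$,
whose length is at most $\sqrt{qN}$. Thus
\begin{equation}\label{eq:count}
 m\le\rho+\rho\sqrt{N/q}.
\end{equation}
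By \eqref{eq:coprime}, $a$ is a unit modulo $q$. A unit has at most two
square roots modulo a power of an odd prime, and at most four modulo a power
of $2$. So for every $\eta>0$,
\begin{equation}\label{eq:roots}
 \rho\le2\prod_{p\mid q}2\ll_\eta\rad(q)^\eta,
\end{equation}
because $2\le p^\eta$ for all but finitely many $p$. The choice $\eta=1/2$
shows that the second term in \eqref{eq:count} is $O(\sqrt N)$. The choice
$\eta=1/(2B)$, together with \eqref{eq:radical}, shows that the first is
$O_\varepsilon(\sqrt N)$. Theorem~\ref{thm:main} follows.
\qed

\medskip
\noindent\textbf{Remark on the constant.}
Under the same hypothesis, $Q(N)\le\sqrt{3N}+O_\varepsilon(N^{1/4})$.
Suppose first that some index difference occurs at least four times. The
local factors of $\rho^2/q$ are at most $2$ at $p=2$, at most $4/3$ at $p=3$,
and at most $1$ elsewhere. Hence \eqref{eq:radical}, \eqref{eq:count} and
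\eqref{eq:roots} with $\eta=1/(4B)$ give
$m\le\sqrt{8N/3}+O_\varepsilon(N^{1/4})$.

Otherwise we use the argument of Erd\H{o}s and Tur\'an \cite{ET}; see also
\cite[Section~4.1]{ST}. Put $L=\lceil N^{3/4}\rceil$, and for integers
$-L<t<N$ let $c_t$ count the elements of $X$ with index in $[t,t+L)$. Then
\[
 \sum_t c_t=mL,\qquad
 \sum_t c_t^2\le mL+6\sum_{d=1}^{L-1}(L-d)\le mL+3L^2.
\]
By the Cauchy--Schwarz inequality, $m^2\le(N+L)(3+m/L)$. Since
$m\ll\sqrt N$, this gives $m\le\sqrt{3N}+O(N^{1/4})$.

\section*{Acknowledgments}
Theorem~\ref{thm:main} and the idea of applying $abc$ to fourth powers in a
Pl\"ucker relation come from \cite{Kravatskiy}, where the proof is credited
to OpenAI's Dot. That paper reports a Lean verification of its argument at
$\varepsilon=1/4$. The present argument has not been formalized.

\end{document}
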